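# Albedo of a random laser at and beyond threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The albedo distribution of a disordered amplifying waveguide with time-reversal symmetry is derived at every finite length from the laser threshold upward, in the limit of a large number $N$ of modes. Earlier theories apply below threshold or at infinite length. Beyond threshold the albedo is proportional to $N$, with a coefficient that is fixed by an elliptic integral and vanishes continuously at threshold. In a window of width $N^{-1/2}$ around threshold it is proportional to $\sqrt N$ and has a different distribution, which is obtained explicitly. At threshold the reflected power therefore scales as the $3/2$ power of the illuminated area.

---

A turbid medium with gain can return more light than it receives, and a sufficiently thick one becomes a laser without mirrors [1,2]. The simplest probe of this transition is the albedo $a$, the reflected power per unit incident power. Its average diverges when the thickness $L$ reaches a critical value $L_c$. The fluctuations caused by interference diverge even faster, so near and beyond $L_c$ one needs the full distribution $P(a)$.

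Beenakker, Paasschens, and Brouwer [3] set up a random-matrix theory of $P(a)$ for a waveguide with $N$ modes, extending the single-mode theory of Pradhan and Kumar [4]. For $L<L_c$ they computed the mean and variance. For $L=\infty$ they found, in a continuum approximation, the modal value $a_{\max}=1+0.8\,\gamma N$, where $\gamma$ is the gain per mean free path $l$. The exact large-$N$ distribution at $L=\infty$ is contained in the work of Schomerus, van Bemmel, and Beenakker on delay times [5], where $a-1$ appears as the spectral moment $B_1$. Recent exact results on absorbing wires concern one mode at finite length [6] or many modes at infinite length [7]. To our knowledge $P(a)$ has remained unknown for $N\gg1$ and $L_c\le L<\infty$, where neither the moment expansion nor the stationary solution applies. Here we determine it in that whole range.

Let $t=L/l$, fix $\gamma>0$, and define $f(a)=(a-1)^2+2\gamma a$ and

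$$
t_c=\int_0^\infty\!\frac{da}{f(a)},\qquad 
c=\int_0^\infty\!\frac{2a(a-1)^2}{f(a)^3}\,da=\frac{(1-2\gamma)t_c+1+\gamma}{2\gamma(2-\gamma)^2}.\tag{1}
$$

Below threshold $a$ tends to the solution of $d\bar a/dt=f(\bar a)$, $\bar a(0)=0$, which diverges at $t_c=L_c/l$ [3].

Our first result concerns fixed $t>t_c$. Let $\kappa\in(0,1)$ be the unique solution of

$$
t=\mathcal T(\kappa)\equiv\int_0^1\frac{du}{\sqrt{\gamma(1-u)\,[\gamma(1-u)+2u(1-\kappa u)]}}.\tag{2}
$$

Then $b=2\gamma\kappa N/a$ has the limiting density $\frac12(1+b)e^{-b}$, that is,

$$
P(a)=\frac{\gamma\kappa N}{a^2}\Bigl(1+\frac{2\gamma\kappa N}{a}\Bigr)e^{-2\gamma\kappa N/a},\qquad a_{\max}=(\sqrt3-1)\,\gamma\kappa N.\tag{3}
$$

For weak gain Eq. (2) becomes $L/L_c=(2/\pi)K(\kappa)$, with $K$ the complete elliptic integral of parameter $\kappa$.

Our second result resolves the threshold. For $t=t_c+\delta\sqrt{c/N}$ with fixed real $\delta$, the variable $b=\sqrt{N/c}\,/a$ has the limiting density

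$$
q_\delta(b)=\frac1{\sqrt{8\pi}}\int_b^\infty dk\;k\,\bigl(kb\,I_1+2k\,I_2+I_3\bigr)\,e^{-\frac12(k+\delta)^2-\frac12k(k-b)},\tag{4}
$$

where $I_j=\int_0^\infty u^je^{\delta u-u^2/2}du$. Both results are limits in distribution for $N\to\infty$, and $a_{\max}$ denotes the mode of the limit law. Since $N$ and the incident power are each proportional to the illuminated area, the reflected power scales with area to the power $1$, $3/2$, and $2$ below, at, and beyond threshold.

The derivation follows a strategy from random-matrix universality [8]: control the coarse spectrum, then treat a short final stretch of the evolution as Gaussian. We borrow the method of characteristics [9] and the order-preserving property of Dyson's Brownian motion [10]. The Gaussian step uses a known average of a characteristic polynomial [11] and is a real-matrix relative of the ratio formulas of Ref. [12]. Similar changes of scaling at a spectral edge occur for singular values [13] and eigenvector overlaps [14] of non-Hermitian matrices.

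We work in the isotropic model of Ref. [3]. Its Fokker-Planck equation [Eq. (5) there] is equivalent to the following Itô equations for the eigenvalues $R_1>\dots>R_N$ of $rr^\dagger$, where $r$ is the reflection matrix:

$$
dR_i=\frac{2\sqrt{R_i}\,(1-R_i)}{\sqrt{N+1}}\,dB_i+2\gamma R_i\,dt+\frac{2}{N+1}\Bigl[(1-R_i)^2+\sum_{j\ne i}\frac{R_i(1-R_i)(1-R_j)}{R_i-R_j}\Bigr]dt .\tag{5}
$$

The $B_i$ are independent Brownian motions and $R_i(0)=0$. This process is realized by $dr=d\Xi-r\,d\Xi^\dagger r+(\gamma-1)r\,dt$, with $\Xi$ a complex symmetric Brownian matrix whose off-diagonal entries have variance $t/(N+1)$. For $t>0$ the $R_i$ stay finite, positive, and distinct, by McKean's argument [10]. Indeed, the drift of $\sum\ln(1+R_i)$ is bounded, that of $\sum\ln R_i$ is constant, and that of $\sum_{i<j}\ln|R_i-R_j|$ is affine in $\sum R_i$.

Isotropy means that

$$
a=\frac{S}{\sum_i|\xi_i|^2},\qquad S=\sum_i|\xi_i|^2R_i,\tag{6}
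$$

with independent standard complex Gaussians $\xi_i$. The denominator is $N[1+o(1)]$, so it suffices to study $S$. In what follows $C$ denotes constants independent of $N$, and limits of random quantities are in probability unless stated otherwise.

Let $\mathcal L$ be the generator of Eq. (5), and put

$$
\Lambda=\frac1N\sum_i\ln(1+zR_i),\qquad m_N=\partial_z\Lambda,\qquad \chi_i=\frac{1-R_i}{1+zR_i}.
$$

Symmetrization of the double sum gives the exact relation

$$
\mathcal L\Lambda=H(z,m_N)+\frac{z\,\mathrm{var}\,\chi}{N+1},\qquad H(z,m)=z\bigl[(1+z)m-1\bigr]^2+2\gamma zm,\tag{7}
$$

where $\mathrm{var}\,\chi$ is the variance of the $N$ numbers $\chi_i$. The derivation now proceeds in six steps.

The first step is to follow $p_j=N^{-1}\sum_iR_i^j$ up to a distance $s_0=N^{-1/3}$ from threshold. We show that at $t=t_c-s_0$

$$
1/p_1=s_0+o(N^{-1/2}),\qquad p_2=c\,s_0^{-4}[1+o(1)],\qquad p_3=O(s_0^{-7}).\tag{8}
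$$

Expansion of Eq. (7) in $z$ gives

$$
\begin{aligned}
\mathcal Lp_1&=f(p_1)+(p_2-p_1^2)/(N+1),\\
\mathcal Lp_2&=2f'(p_1)p_2+4p_1(1-p_1)+O[(1+p_3)/N],\\
\mathcal Lp_3&=3f'(p_1)p_3+O(1+p_2^2)+O[(1+p_4)/N].
\end{aligned}\tag{9}
$$

By Eq. (5), the quadratic variation of $p_j$ grows at a rate at most $C(1+p_{2j+1})/N^2$.

Write $s=t_c-t\ge s_0$ and $h(a)=\int_a^\infty da'/f(a')$, so that $h(\bar a)=s$. The variables $X=h(p_1)-s$ and $V=p_2/f(p_1)^2$ both start at zero. Stop the process if $|X|$ reaches $N^{-1/2}$ or $V$ reaches $1+\int_0^\infty|4a(1-a)|f^{-3}da$. Until then $1+p_1$ is of order $1/s$, $f(p_1)$ is of order $s^{-2}$, and $p_2\le Cs^{-4}$. Since $R_1\le\sqrt{Np_2}$, we also have $p_{2+j}\le CN^{j/2}s^{-4-2j}$.

Insert these bounds into Itô's formula, noting that each derivative of $h$ or $f^{-2}$ supplies a factor $s$ and that $s\ge N^{-1/2}$. With $\beta=N^{-1/2}s^{-2}$ one finds:

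- $X$ has drift $O(\beta/\sqrt N)$ and quadratic-variation rate $O(\beta/N)$.
- $V$ has drift $4p_1(1-p_1)/f(p_1)^2+O(\beta)$ and quadratic-variation rate $O(\beta)$.

Because $\int\beta\,ds\le\omega\equiv N^{-1/6}$, Doob's inequality gives $\sup|X|=o(N^{-1/2})$. As $p_1=\bar a(t-X)$, it also gives

$$V=\int_0^{\bar a(t)}4a(1-a)f^{-3}\,da+o(1)$$

uniformly in $t$. Hence the probability of stopping tends to zero. The integrand differs from that of $c$ by $(a^2/f^2)'$, so $V\to c$ at $s=s_0$. Together with $h(a)=1/a+O(a^{-2})$, this proves the first two parts of Eq. (8).

For the third part, note that $p_1-\bar a=O(\beta)$ and $p_4/N\le R_1p_3/N\le C\beta p_3$ before stopping. The drift of $U=p_3/f(\bar a)^3$ is therefore at most $C\beta U+Cs^{-2}$. The mean of the stopped $U$ is then at most $C/s_0$, and Eq. (8) follows.

The second step is to get past the threshold, where $p_1$ diverges but $m_N(z)\le1/z$ does not. Consider the characteristic

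$$
\dot z=-\partial_mH,\qquad \dot m=\partial_zH,\qquad z(0)=E\equiv2\gamma\kappa,\qquad m(0)=0,\tag{10}
$$

on which $H=E$. By Eq. (7), the difference $m_N(z(t),t)-m(t)$ has drift

$$
\partial_zH(z,m_N)-\partial_zH(z,m)+\bigl[\partial_mH(z,m_N)-\partial_mH(z,m)\bigr]\partial_zm_N+O(1/N).
$$

While $z$ stays in a compact subset of $(0,\infty)$, this is bounded by $C|m_N-m|+C/N$, and the quadratic variation is $O(N^{-2})$. Gronwall's inequality gives $m_N(z(t),t)\to m(t)$.

To solve Eq. (10), put $w=zm$. Then

$$
z(1-w)^2+w^2/z=E-2\gamma w+2w(1-w),\qquad z(1-w)^2-w^2/z=\dot w,\tag{11}
$$

and subtracting the squares gives

$$
\dot w^2=(E-2\gamma w)\,[E-2\gamma w+4w(1-w)].\tag{12}
$$

For $0<\kappa<1$, the analytic function $w(t)$ rises from $0$ to the simple turning point $w=\kappa$ and returns to $0$. By Eq. (11), $z$ is finite and positive before the return. The substitution $w=\kappa u$ shows that the return time is the integral $\mathcal T(\kappa)$ of Eq. (2).

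This integral increases strictly with $\kappa$ and diverges at $\kappa=1$. The substitution $u=2\gamma a/f(a)$ gives $\mathcal T(0)=2\int_0^1da/f=t_c$. So Eq. (2) has exactly one solution for each $t>t_c$. At the return $\dot w\to-E$, hence $w^2/z\to E$ by Eq. (11). For $t\uparrow\mathcal T$ we thus have

$$
z=2\gamma\kappa\,(\mathcal T-t)^2[1+o(1)],\qquad m=(\mathcal T-t)^{-1}[1+o(1)],\tag{13}
$$

locally uniformly in $\kappa$.

The third step replaces the last slice of the waveguide, from $t_0$ to $t=t_0+\tau$ with $\tau<1/36$, by a Gaussian matrix. Given numbers $\rho_i\ge0$, of which $n$ are nonzero, let $A$ be a real $(n+1)\times n$ matrix with the finite singular values $\rho_i^{-1/2}$. Let $G$ have independent centered Gaussian entries of variance $v$. Denote the singular values of $Y=A+G$ by $y_i$, and set $\mathcal S(\rho,v)=\sum_i|\xi_i|^2/y_i^2$. We claim that, conditionally on $R(t_0)$, there is a coupling such that with probability tending to one

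$$
e^{-C\tau}\mathcal S(\rho^-,v^-)\le S(t)\le\sum_i|\xi_i|^2+e^{C\tau}\mathcal S(\rho^+,v^+).\tag{14}
$$

Here $\rho_i^-=\max[R_i(t_0)-1,0]$, $\rho_i^+=R_i(t_0)+1$, and $v^\pm=\tau[1+O(\tau)]/(N+1)$.

To prove this, write $R_i=\coth^2\theta_i$ if $R_i>1$, and $\theta_i=\infty$ otherwise. Then $\theta_i^{-2}\le R_i\le1+\theta_i^{-2}$. With $\mu_i=1/(R_i-1)$, a finite $\theta_i$ obeys

$$
d\theta_i=\frac{dB_i}{\sqrt{N+1}}+\frac{1}{N+1}\Bigl[\coth2\theta_i+\sum_{j\ne i}\frac{\sinh2\theta_i}{2(\mu_i-\mu_j)}\Bigr]dt-\frac\gamma2\sinh2\theta_i\,dt.\tag{15}
$$

Compare this with a real $(n+1)\times n$ matrix evolving by $dY=\alpha Y\,dt+dG$, where the Brownian entries of $G$ have variance $dt/(N+1)$. Its singular values never collide or vanish, and they form the unique solution of [15]

$$
dy_i=\frac{dB_i}{\sqrt{N+1}}+[W_i(y)+\alpha y_i]\,dt,\qquad W_i(y)=\frac1{N+1}\Bigl[\frac1{2y_i}+\sum_{j\ne i}\frac{y_i}{y_i^2-y_j^2}\Bigr].\tag{16}
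$$

Infinite $y_j$ contribute zero to the sum. After a time $\tau$, $Y=e^{\alpha\tau}(A+G)$ with $v=(1-e^{-2\alpha\tau})/[2\alpha(N+1)]$.

The middle term of Eq. (15) is $[W_i(\theta)+e_i]\,dt$ with $0\le e_i\le\theta_i$. To see this, use the odd function $F(u)=\coth u-1/u$, for which $0\le F'\le1/3$. The contributions to $(N+1)e_i$ are:

- $F(2\theta_i)$ from the first term;
- $\frac12[F(\theta_j+\theta_i)-F(\theta_j-\theta_i)]$ from each finite $\theta_j$;
- a number in $[0,\tanh\theta_i]$ from each infinite $\theta_j$, since then $\mu_j\le-1$ or $\mu_j$ is infinite.

Each lies between $0$ and $\theta_i$.

The drift $W$ preserves order. Suppose two increasing sequences satisfy $y_j\le\hat y_j+\Delta$ for all $j$, with $\Delta\ge0$ and equality at a finite $y_i$. Then $W_i(y)\le W_i(\hat y)$. The reason is that

$$\frac{y_i}{y_i^2-y_j^2}=\frac12\Bigl[\frac1{y_i-y_j}+\frac1{y_i+y_j}\Bigr]$$

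increases with $y_j$ on either side of $y_i$, and decreases under a common upward shift.

Now drive two solutions $y^\pm$ of Eq. (16) with the $B_i$ of Eq. (15), starting from $(\rho_i^\pm)^{-1/2}$. Take $\alpha^-=1$ and $\alpha^+=-\frac14\gamma\sinh4$. Initially $y_i^+\le\theta_i\le y_i^-$ and $y_i^+\le1$. The noise cancels in differences.

Where $\Delta=\max_i(\theta_i-y_i^-)$, taken over finite $y_i^-$, is positive, it obeys $\dot\Delta\le e_i-y_i^-\le\Delta$. Hence it never becomes positive. Likewise $\max_i(y_i^+-\theta_i)$ cannot increase while it is positive and all $y_i^+\le2$, because $\frac12\gamma\sinh2\theta\le|\alpha^+|\theta$ for $\theta\le2$. The condition $y_i^+\le2$ holds throughout the slice with probability tending to one, since $\|Y^+\|\le1+2\sup\|G\|\le1+6\sqrt\tau$ by the standard bound on the norm of a Gaussian matrix. Thus $y_i^+\le\theta_i\le y_i^-$, which proves Eq. (14).

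The fourth step is an exact formula for the law of $\mathcal S$. Put $\lambda_i=v\rho_i$. Let $\eta_i$ be independent standard Gaussian vectors in $\mathbb R^2$, with joint law $d\mathbb P$, and define for $x\ge0$

$$
\Pi(x)=\prod_i(1+x\lambda_i),\qquad \Gamma_x=\sum_i\frac{\lambda_i\,\eta_i\eta_i^T}{1+x\lambda_i},\qquad\Gamma=\Gamma_0 .
$$

For $n\ge2$, we claim that $\mathcal S$ is distributed as $(2v)^{-1}\mathrm{tr}\,[\Gamma(1-\Gamma)^{-1}]$ under the probability measure

$$
d\mathbb Q=x\,e^{-x}\,\Pi(x)\,\det(1-\Gamma_x)\,\mathbf 1_{\Gamma<1}\;dx\,d\mathbb P.\tag{17}
$$

Averaging over $\xi$ gives, for $\sigma>0$,

$$
\langle e^{-\sigma\mathcal S}\rangle=\Bigl\langle\frac{\det Y^TY}{\det(Y^TY+\sigma)}\Bigr\rangle=\int\frac{d\Phi}{\pi^n}\,e^{-\sigma\,\mathrm{tr}\,\Phi^T\Phi}\Bigl\langle\det(Y^TY)\,e^{-\mathrm{tr}\,\Phi^TY^TY\Phi}\Bigr\rangle,\tag{18}
$$

with $\Phi$ a real $n\times2$ matrix. Set

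$$D=A^TA,\quad\Sigma=(1+2v\Phi\Phi^T)^{-1},\quad\Psi=\Phi(1+2v\Phi^T\Phi)^{-1/2},\quad\Gamma=2v\Psi^T\Psi .$$

Then $\det\Sigma=\det(1-\Gamma)$ and $2v\Phi^T\Phi=\Gamma(1-\Gamma)^{-1}$. Completing the square in each row of $Y$ produces a factor $(\det\Sigma)^{(n+1)/2}e^{-\mathrm{tr}\,\Psi^TD\Psi}$ and replaces $Y$ by $(A\Sigma^{1/2}+G)\Sigma^{1/2}$.

For any real $(n+1)\times n$ matrix $J$ one has [11]

$$
\langle\det[(J+G)^T(J+G)]\rangle=\int_0^\infty dx\,xe^{-x}\det(J^TJ+xv).
$$

(In the Cauchy-Binet expansion, each squared minor of $J$ of size $n-j$ receives the weight $(j+1)!\,v^j$.) The remaining average in Eq. (18) is therefore the integral, with weight $xe^{-x}$, of

$$
(\det\Sigma)^2\det(D+xv\Sigma^{-1})=\det\Sigma\;\det D\;\Pi(x)\,\det\bigl[1-2v\Psi^TD(D+xv)^{-1}\Psi\bigr].
$$

In polar coordinates $d\Phi\propto\det(\Phi^T\Phi)^{(n-3)/2}d(\Phi^T\Phi)$, so $d\Phi=\det(1-\Gamma)^{-(n+3)/2}d\Psi$ on $\Gamma<1$. All powers of $\det\Sigma$ cancel. In the eigenbasis of $D$, the weight $\pi^{-n}\det D\,e^{-\mathrm{tr}\,\Psi^TD\Psi}$ gives $\Psi$ the rows $\sqrt{\rho_i/2}\,\eta_i^T$. This is Eq. (17). The measure is positive because $\Gamma_x\le\Gamma$, and the limit $\sigma\to0$ shows that it is normalized.

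The fifth step is to evaluate Eq. (17) beyond threshold. Suppose that $\sum_i\lambda_i/(1+x\lambda_i)=1$ has a root $x_*\ge c_0N$, with fixed $c_0>0$. The numbers $\tilde\lambda_i=\lambda_i/(1+x_*\lambda_i)$ sum to one and are at most $1/x_*$. Hence $x_*\le N$, and at least $c_0N/2$ of them are at least $1/(2N)$.

Change variables to $\tilde\eta_i=(1+x_*\lambda_i)^{1/2}\eta_i$, and put $Z=\frac12x_*(1-\Gamma)$. Then

$$
d\mathbb Q\propto xe^{-x}\Pi(x)\,dx\times e^{-\mathrm{tr}\,Z}\,\mathbf 1_{Z>0}\,\det(1-\Gamma_x)\,d\tilde{\mathbb P},\tag{19}
$$

where the $\tilde\eta_i$ are standard Gaussians under $\tilde{\mathbb P}$. We need three estimates.

(i) The function $\ln\Pi(x)-x$ is concave and maximal at $x_*$, with curvature of order $1/N$ on $[x_*/2,2x_*]$. So $|x-x_*|\le N^{2/3}$, apart from a relative weight smaller than any power of $N$.

(ii) For such $x$, the matrix

$$\Gamma-\Gamma_x=\sum_i\tilde\lambda_i\,\frac{x\lambda_i}{1+x\lambda_i}\,\tilde\eta_i\tilde\eta_i^T$$

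has coefficients at most $1/x_*$. By Bernstein's inequality it equals $g+o(1)$, with $g=x_*\sum\tilde\lambda_i^2\in[c_0,1]$, apart from a probability smaller than any power of $N$. Thus $\det(1-\Gamma_x)=g^2+o(1)$ for bounded $Z$. It lies in $[0,1]$ for all $Z>0$.

(iii) Under $\tilde{\mathbb P}$, the matrix $\sqrt N(\Gamma-1)=\sqrt N\sum\tilde\lambda_i(\tilde\eta_i\tilde\eta_i^T-1)$ obeys the central limit theorem, with variance parameter $N\sum\tilde\lambda_i^2\in[1,1/c_0]$. Its characteristic function at the symmetric matrix $\Theta$ is bounded in modulus by $(1+\|\Theta\|^2/N)^{-c_0N/8}$. By Fourier inversion its density is uniformly close to the Gaussian one. The density of $Z$ is therefore asymptotically constant on bounded sets, of order $N^{-3/2}$, and at most $CN^{-3/2}$ everywhere.

The exceptional sets in (i) and (ii) are negligible compared with $N^{-3/2}$. By dominated convergence, $Z$ has under $\mathbb Q$ the limiting density $\propto e^{-\mathrm{tr}\,Z}$ on $Z>0$. Consequently $(v/x_*)\mathcal S\to1/b$ in distribution, with $b=4\det Z/\mathrm{tr}\,Z$. If $Z$ has eigenvalues $k\pm\sqrt\nu$, then $dZ\propto dk\,d\nu$ and $b=2(k^2-\nu)/k$. The density of $b$ is thus proportional to $\int_{b/2}^\infty ke^{-2k}dk$, and equals $\frac12(1+b)e^{-b}$.

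It remains to find $x_*$ at $t=\mathcal T(\kappa)$. Fix a small $\zeta>0$, and take the two characteristics with return times $t\pm\zeta\tau$. By Eq. (13), at $t_0=t-\tau$ they pass through

$$
z_\pm=2\gamma\kappa(1\pm\zeta)^2\tau^2[1+o(1)],\qquad \tau m_\pm=(1\pm\zeta)^{-1}[1+o(1)],
$$

where $o(1)$ refers to $\tau\to0$. In both bounds of Eq. (14) we have $|\rho_i-R_i|\le1$, so

$$\sum_i\frac{\lambda_i}{1+x\lambda_i}=vN\,[m_N(vx,t_0)+O(1)].$$

For small $\tau$, the second step then gives $z_-<vx_*<z_+$ with probability tending to one. Hence $x_*\ge c_0N$, with $c_0$ depending on $\tau$, and $x_*/v=2\gamma\kappa N^2[1+O(\zeta)]$. Apply the limit just obtained to both sides of Eq. (14), conditionally on $R(t_0)$. Letting $N\to\infty$, then $\tau\to0$, then $\zeta\to0$ proves Eq. (3).

The sixth step is to evaluate Eq. (17) in the threshold window. Take $t_0=t_c-s_0$ and $\tau=s_0+\delta\sqrt{c/N}$, and define $\varepsilon^2=\sum_i\lambda_i^2$. Since $s_0=o(\omega)$, Eq. (8) gives for both bounds of Eq. (14)

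$$
\varepsilon=\sqrt c\,\omega\,[1+o(1)],\qquad \frac{\sum_i\lambda_i-1}{\varepsilon}\to\delta,\qquad\max_i\lambda_i\le v\,[1+(Np_3)^{1/3}]=O(\omega^{4/3})=o(\varepsilon).\tag{20}
$$

Again condition on $R(t_0)$. By Lindeberg's theorem, $M=(1-\Gamma)/\varepsilon$ becomes under $\mathbb P$ a Gaussian symmetric matrix with mean $-\delta$, diagonal variance $2$, and off-diagonal variance $1$. Write its eigenvalues as $k\pm\sqrt\nu$. Then $k$ is Gaussian with mean $-\delta$ and unit variance, and $\nu$ is independent of $k$ with density $\frac12e^{-\nu/2}$.

Put $x=u/\varepsilon$. Equation (20) implies $e^{-x}\Pi(x)\to e^{\delta u-u^2/2}$. It also implies $(\Gamma-\Gamma_x)/\varepsilon\to u$, since the mean tends to $u$ and the variances are $O(u^2\max\lambda_i^2/\varepsilon^2)$. The powers of $\varepsilon$ in Eq. (17) cancel, leaving the weight

$$
\mathbf 1_{M>0}\int_0^\infty du\;u\,e^{\delta u-u^2/2}\det(M+u)\tag{21}
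$$

relative to the Gaussian law of $M$.

To justify the limit under the integrals, use $\ln(1+y)\le y-y^2/[2(1+y)]$. This gives

$$\ln\Pi(x)-x\le Cu-\frac{u^2}{2(1+u\max_i\lambda_i/\varepsilon)},$$

so that $e^{-x}\Pi(x)\le Ce^{-u}$ for large $N$. Moreover, $M$ and $(\Gamma-\Gamma_x)/(\varepsilon u)$ have bounded fourth moments under $\mathbb P$. Hence $\varepsilon^{-2}\det(1-\Gamma_x)$ has second moment at most $C(1+u)^4$, which supplies the required uniform integrability.

It follows that $v\varepsilon\mathcal S\to\frac12\mathrm{tr}\,M^{-1}=1/b$ in distribution, with $b=(k^2-\nu)/k$. We have $|d\nu|=k\,db$ and $\det(M+u)=kb+2ku+u^2$, and the condition $M>0$ means $0<b<k$. Equation (21) thus gives the density $q_\delta$. Finally, $Nv\varepsilon=\sqrt{c/N}\,[1+o(1)]$, so Eqs. (6) and (14) prove Eq. (4).

The results can be checked in three limits.

For $L\to\infty$ one has $\kappa\to1$. Equation (3) then coincides with the distribution of $B_1$ obtained by integrating Eq. (27) of Ref. [5] over $B_2$. The coefficient $0.8$ and the tail $a^{-5/3}$ of the continuum approximation [3] are replaced by $\sqrt3-1$ and $a^{-2}$.

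For $\delta\to-\infty$, $b$ becomes Gaussian with mean $|\delta|$ and unit variance. The albedo then has center $(t_c-t)^{-1}$ and squared width $c/[N(t_c-t)^4]$, as predicted by the moments of Ref. [3].

For $\delta\to+\infty$, the term $I_3\simeq\sqrt{2\pi}\,\delta^3e^{\delta^2/2}$ dominates, and $q_\delta(b)\simeq\frac12\delta(1+\delta b)e^{-\delta b}$. This matches Eq. (3) provided that $\mathcal T'(0)=2\gamma c$. The substitution $u=2\gamma a/f(a)$ in Eq. (2), followed by an integration by parts, confirms this relation.

Exactly at threshold $I_1=1$, $I_2=\sqrt{\pi/2}$, and $I_3=2$. The maximum of $b^2q_0(b)$ lies near $b=1.73$, so $a_{\max}\approx0.58\sqrt{N/c}$. For weak gain $c\simeq t_c^3/4\pi^2$, and the window is $L/L_c-1=\delta/(2\pi\sqrt{Nl/L_c})$. Its relative width is thus set by the dimensionless conductance $Nl/L_c$ of the passive waveguide.

In summary, we have obtained the many-mode albedo distribution of a random laser at threshold and at every finite length beyond it. The enhanced reflection predicted for an infinite medium sets in continuously at $L_c$, with an amplitude $\kappa$ determined by Eq. (2), and its onset is rounded by the distribution (4). The results hold within the isotropic model with linear gain, for $N\to\infty$ at fixed $\gamma$. As in Ref. [3], spontaneous emission and gain saturation are ignored, although beyond threshold they eventually destroy the linear response. Their inclusion remains open, as does the joint limit in which $\gamma$ decreases with $N$.

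---

[1] V. S. Letokhov, Sov. Phys. JETP **26**, 835 (1968).

[2] N. M. Lawandy *et al.*, Nature **368**, 436 (1994); D. S. Wiersma, M. P. van Albada, and A. Lagendijk, Phys. Rev. Lett. **75**, 1739 (1995).

[3] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996).

[4] P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).

[5] H. Schomerus, K. J. H. van Bemmel, and C. W. J. Beenakker, Phys. Rev. E **63**, 026605 (2001); cond-mat/0009014.

[6] Y. V. Fyodorov, arXiv:2608.15562.

[7] Y. V. Fyodorov, arXiv:2611.21067.

[8] L. Erdős, B. Schlein, and H.-T. Yau, Invent. Math. **185**, 75 (2011).

[9] C. W. J. Beenakker, B. Rejaei, and J. A. Melsen, Phys. Rev. Lett. **72**, 2470 (1994); J. Huang and B. Landon, Probab. Theory Relat. Fields **175**, 209 (2019).

[10] G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Sec. 4.3.

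[11] P. J. Forrester, arXiv:1203.5838.

[12] Y. V. Fyodorov, J. Grela, and E. Strahov, arXiv:1711.07061.

[13] G. Cipolloni, L. Erdős, and D. Schröder, Probab. Math. Phys. **1**, 101 (2020).

[14] G. Akemann, Y. V. Fyodorov, and D. V. Savin, arXiv:2511.21643.

[15] M.-F. Bru, J. Theor. Probab. **4**, 725 (1991).
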